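\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{paralist}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\tdist}{tdist}
\DeclareMathOperator{\tdiam}{tdiam}
\DeclareMathOperator{\tvol}{tvol}
\DeclareMathOperator{\tpos}{tpos}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setdefaultitem{$\triangleright$}{}{}{}

\title{A short proof of the tropical isodiametric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Depersin, Gaubert and Joswig bounded the tropical volume of a square matrix by its tropical diameter, and they determined the extremal matrices.
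We obtain the inequality, the equality case and its converse by inspecting the difference of two columns.
No induction and no decomposition of permutations into cycles is needed.
The ordinary convexity of the extremal tropical simplices, and the existence of generic ones, follow quickly.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Among all Euclidean triangles of a given diameter, the equilateral one has the largest area.
Depersin, Gaubert and Joswig \cite{DGJ} found a tropical counterpart of this fact, valid in every dimension.
They view the columns of a square matrix as the vertices of a tropical simplex.
Its diameter is measured in Hilbert's projective metric \cite{CGQ}, and its volume is the gap between the best and the second best solution of the assignment problem.
Their theorem says that the volume is at most the diameter, and it describes the case of equality by four linear conditions.
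The extremal simplices turn out to be \emph{polytropes} in the sense of \cite{JK10}, that is, they are also convex in the ordinary sense.
Different tropical notions of volume, and isoperimetric questions about them, are studied in \cite{LS} and \cite{Ros}.

The only proof of this theorem that we know of is the original one.
It bounds the entries of a normalized matrix and then tests three families of permutations in turn.
For the converse it estimates the weight of a cycle by induction on the length, and it splits an arbitrary permutation into cycles.
The diameter in the converse requires a separate verification, which is not carried out there; see Remark~\ref{rem:iv}.

Our proof rests on one observation: equality holds when the difference of any two columns, the $j$th minus the $i$th, is largest in coordinate $j$ and smallest in coordinate $i$, and always has the same range.
Necessity is read off from one chain of inequalities, and the linear conditions of \cite{DGJ} merely spell out this property.
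For the converse, the diameter is part of the property, and the volume becomes visible once one column is moved to the origin.
The argument uses nothing beyond the definitions.

Several ingredients have earlier sources.
The standard form of a matrix and the comparison with transpositions are taken from \cite{DGJ}.
Certifying an optimal assignment by shifting rows until each column peaks at its assigned entry is the classical device behind the Hungarian method \cite{Kuhn}.
What we add is that a column of the matrix itself serves as the shift, and that it certifies the exact gap.
The closest related work is by Johnson and Kambites \cite{JK14}, who study Hilbert distances between the columns of matrices which satisfy the triangle inequality.
Using cycle decompositions, they show that for such a matrix the optimal assignment is unique unless a transposition ties with the identity \cite[Lemma~3.3]{JK14}.

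\section{Tropical diameter and volume}
\noindent
Throughout we let $d\geq 2$, and the definitions are those of \cite[\S2]{DGJ}.
We write $\max v$ and $\min v$ for the largest and the smallest coordinate of $v\in\R^d$, and we put
\[
  \tdist(x,y) \ := \ \max(x-y)-\min(x-y) \enspace .
\]
Let $A=(a_{ij})\in\R^{d\times d}$ have the columns $a_{\cdot 1},\dots,a_{\cdot d}$.
The \emph{weight} of a permutation $\sigma$ is $\sum_k a_{k,\sigma(k)}$.
Unless stated otherwise the tropical addition is $\max$, and a permutation is \emph{optimal} if its weight is maximal.

\begin{definition}
  The \emph{tropical diameter} of $A$ is
  \[
    \tdiam A \ := \ \max_{i,j}\,\tdist(a_{\cdot i},a_{\cdot j}) \ = \ \max_{i,j,k,\ell}\,\bigl|a_{ki}-a_{kj}+a_{\ell j}-a_{\ell i}\bigr| \enspace .
  \]
  The \emph{tropical volume} $\tvol A$ is the weight of an optimal permutation minus the largest weight among all other permutations.
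\end{definition}

By the second formula, rows and columns yield the same diameter.
Matrices are \emph{equivalent} if they differ by permuting rows or columns and by adding constants to rows or columns.
These operations preserve both quantities; note that adding a constant to a row or a column shifts all weights equally.
A matrix is \emph{$\max$-standard} if the identity is optimal and both its first row and its first column equal $(1,0,\dots,0)$.
Any matrix can be brought into this form: permute an optimal assignment onto the diagonal, shift the rows to adjust the first column, and shift the other columns to adjust the first row.
Since diameter and volume scale linearly, it is enough to consider diameter two.

\begin{theorem}[Depersin, Gaubert and Joswig]\label{thm:iso}
  If $A\in\R^{d\times d}$ has $\tdiam A=2$, then $\tvol A\leq 2$.
  In the case of equality, $A$ is equivalent to a $\max$-standard matrix with
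  \begin{compactenum}
  \item[(i)] $-1\leq a_{ij}\leq 1$,
  \item[(ii)] $a_{ii}=1$,
  \item[(iii)] $a_{ji}=-a_{ij}$ for $i\neq j$, and
  \item[(iv)] $-1\leq a_{ij}+a_{jk}+a_{ki}\leq 1$ for distinct $i,j,k$.
  \end{compactenum}
  Conversely, every matrix $A$ with (ii), (iii) and (iv), standard or not, has $\tdiam A=\tvol A=2$.
\end{theorem}

\begin{proof}
  For $i\neq j$ let $v:=a_{\cdot j}-a_{\cdot i}$.
  The identity outweighs the transposition $(i\ j)$ by $a_{ii}+a_{jj}-a_{ij}-a_{ji}=v_j-v_i$.
  So, whenever the identity is optimal,
  \begin{equation}\label{eq:chain}
    \tvol A \ \leq \ v_j-v_i \ \leq \ \max v-\min v \ \leq \ \tdiam A \enspace .
  \end{equation}
  As we may take $A$ to be $\max$-standard, this proves the inequality.

  If both ends of \eqref{eq:chain} equal two, then for all $i\neq j$ we get
  \begin{equation}\label{eq:peak}
    v_i=\min v \enspace, \qquad v_j=\max v \enspace, \qquad v_j-v_i=2 \enspace .
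  \end{equation}
  The last equation reads $a_{ii}+a_{jj}-a_{ij}-a_{ji}=2$.
  Since $A$ is $\max$-standard, the case $i=1$ gives (ii), and then the general case gives (iii).
  For any matrix with (ii) and (iii) we have
  \[
    v_i=a_{ij}-1 \enspace, \qquad v_j=a_{ij}+1 \enspace, \qquad v_k=a_{ij}-(a_{ij}+a_{jk}+a_{ki}) \quad\text{for } k\neq i,j \enspace ,
  \]
  so that \eqref{eq:peak} is equivalent to (iv).
  Setting $k=1$ in (iv) gives (i) for distinct $i,j\geq 2$, and all other entries are $0$ or $1$.

  Conversely, let $A$ satisfy (ii), (iii) and (iv), and hence \eqref{eq:peak}.
  Then any two columns are at distance two, so $\tdiam A=2$.
  Given $\sigma\neq\id$, pick $i$ with $\sigma(i)\neq i$, and subtract $a_{\cdot i}$ from every column; this shifts all weights equally.
  Now column $i$ is zero.
  By \eqref{eq:peak}, every other column has its maximum on the diagonal, and its entry in row $i$ is smaller by two.
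  The permutation $\sigma$ takes one entry from each column, and from column $\sigma(i)$ it takes the one in row $i$.
  Hence it weighs at least two less than the identity.
  Thus the identity is optimal and $\tvol A\geq 2$, with equality by \eqref{eq:chain}.
\end{proof}

\begin{remark}\label{rem:iv}
  The proof in the arXiv version of \cite{DGJ} asserts that, for a standard matrix, (i)--(iii) already imply diameter two.
  In fact (iv) is needed as well.
  The $\max$-standard matrix
  \[
    \begin{pmatrix}
      1 & 0 & 0 & 0\\
      0 & 1 & 1/2 & -1/2\\
      0 & -1/2 & 1 & 1/2\\
      0 & 1/2 & -1/2 & 1
    \end{pmatrix}
  \]
  satisfies (i)--(iii), while its second and third columns are at distance $5/2$.
  The statement of the theorem is not affected.
\end{remark}

The chain \eqref{eq:chain} holds for every pair of columns.
So we may replace the diameter by the perimeter, understood as the sum of all edge lengths.

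\begin{corollary}[Tropical isoperimetric inequality]
  Every $A\in\R^{d\times d}$ satisfies
  \[
    \tbinom{d}{2}\,\tvol A \ \leq \ \sum_{i<j}\tdist(a_{\cdot i},a_{\cdot j}) \enspace ,
  \]
  with equality if and only if $\tvol A=\tdiam A$.
\end{corollary}
\begin{proof}
  By \eqref{eq:chain} each summand is at least $\tvol A$, and the largest one is $\tdiam A$.
\end{proof}

From now on the tropical addition is $\min$, so that optimal permutations have minimal weight, and the volume is the gap to the next best weight.
The substitution $b_{ij}=1-a_{ij}$ exchanges the two conventions and preserves diameter and volume.
It turns Theorem~\ref{thm:iso} into the same statement for $\min$, where the first row and column of a standard matrix become $(0,1,\dots,1)$, condition (i) becomes $0\leq b_{ij}\leq 2$, and (ii)--(iv) become
\begin{equation}\label{eq:min}
  b_{ii}=0 \enspace, \qquad b_{ij}+b_{ji}=2 \enspace, \qquad 2\leq b_{ij}+b_{jk}+b_{ki}\leq 4 \qquad\text{for distinct } i,j,k \enspace .
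\end{equation}
A matrix whose tropical diameter and volume are both two is called \emph{isodiametric}.
We have shown that these are exactly the matrices which are equivalent to some $B=(b_{ij})$ with \eqref{eq:min}.

The tropical cone $\tpos B$ spanned by the columns of $B$ consists of the vectors $B\odot y$ with $y\in\R^d$, where $(B\odot y)_i=\min_k(b_{ik}+y_k)$.
The next result is also from \cite{DGJ}.
We include the well-known argument for Kleene stars (see \cite{Ser} or \cite{dlP}), since it takes only a few lines.

\begin{corollary}\label{cor:polytrope}
  If $B$ satisfies \eqref{eq:min}, then $\tpos B$ equals
  \[
    P(B) \ := \ \bigl\{x\in\R^d \bigm| x_i-x_j\leq b_{ij} \text{ for all } i\neq j\bigr\} \enspace .
  \]
  Consequently the columns, and also the rows, of any isodiametric matrix span a polytrope.
\end{corollary}
\begin{proof}
  By \eqref{eq:peak} the vector $b_{\cdot k}-b_{\cdot j}=a_{\cdot j}-a_{\cdot k}$ is largest in coordinate $j$.
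  This is the triangle inequality $b_{ik}-b_{ij}\leq b_{jk}$.
  If $x=B\odot y$ and the minimum defining $x_j$ is attained at $k$, then $x_i-x_j\leq b_{ik}-b_{jk}\leq b_{ij}$.
  If, conversely, $x\in P(B)$, then $x=B\odot x$.
  Finally, passing to an equivalent matrix only translates the cone and permutes the coordinates, and \eqref{eq:min} is invariant under transposition.
\end{proof}

\section{Combinatorics of generic isodiametric polytropes}
\noindent
It is further stated in \cite[\S3]{DGJ} that isodiametric matrices can be generic.
For completeness we give a direct construction; this section is not needed for the results above.
Write $P'(B):=P(B)/\R\1$, where $\1$ is the all-ones vector.

We use the following textbook facts about the product of simplices $\Delta_{d-1}\times\Delta_{d-1}$; see \cite[\S6.2]{DRS} and \cite{DS}.
Its vertices are the edges $(i,j)$ of the complete bipartite graph $K_{d,d}$.
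The cells of the regular subdivision with heights $b_{ij}$ are the subgraphs
\[
  H(x,y) \ := \ \bigl\{(i,j) \bigm| x_i-y_j=b_{ij}\bigr\} \enspace ,
\]
where $x,y\in\R^d$ satisfy $x_i-y_j\leq b_{ij}$ for all $i,j$.
A cell is maximal if and only if it connects all $2d$ nodes, and in that case it is a simplex if and only if it is a tree.
Every triangulation has $\tbinom{2d-2}{d-1}$ maximal cells.

\begin{theorem}\label{thm:generic}
  For every $d\geq 3$ there is an isodiametric matrix $B$ such that $P'(B)$ is a simple $(d-1)$-polytope with $\tbinom{2d-2}{d-1}$ vertices, and such that $B$ induces a triangulation of $\Delta_{d-1}\times\Delta_{d-1}$.
\end{theorem}
\begin{proof}
  For $i<j$ choose numbers $s_{ij}\in(0,1/3)$ which are linearly independent over $\mathbb{Q}$.
  Put $b_{ij}:=1+s_{ij}$, $b_{ji}:=1-s_{ij}$ and $b_{ii}:=0$.
  The off-diagonal entries lie strictly between $2/3$ and $4/3$.
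  Hence \eqref{eq:min} holds and $B$ is isodiametric.
  The polyhedron $P'(B)$ is bounded and has the origin in its interior.

  For $x\in P(B)$ let $G(x)$ be the digraph on $\{1,\dots,d\}$ with an arc $i\to j$ whenever $i\neq j$ and $x_i-x_j=b_{ij}$.
  Two consecutive arcs $i\to j\to k$ would give $x_i-x_k>4/3>b_{ik}$, which is impossible.
  So the arcs along any undirected cycle alternate in direction.
  In the alternating sum of their equations the coordinates of $x$ and the ones cancel, leaving a non-trivial rational relation among the $s_{ij}$.
  Therefore $G(x)$ is a forest.
  The point $x$ is a vertex of $P'(B)$ if and only if $G(x)$ is connected, and then exactly $d-1$ inequalities are tight.
  Thus $P'(B)$ is simple.

  Now let $H(x,y)$ be a maximal cell.
  It has no isolated nodes, so $x=B\odot y$ and $y_j=\max_i(x_i-b_{ij})$.
  The first equation puts $x$ in $P(B)$ by Corollary~\ref{cor:polytrope}, and then the second one says $y=x$.
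  For any $x\in P(B)$ the graph $H(x,x)$ contains the $d$ edges $(i,i)$, and contracting them yields $G(x)$.
  Hence the maximal cells correspond bijectively to the vertices of $P'(B)$, and all of them are trees.
\end{proof}

\begin{remark}
  The bijection in the last paragraph holds for every $B$ with \eqref{eq:min}.
  So whenever $P'(B)$ has $\tbinom{2d-2}{d-1}$ vertices, the subdivision is a triangulation: refining it to one cannot split any cell.
  The arXiv version of \cite{DGJ} prints the number of vertices as $\tbinom{2d}{d}$, which is the count for $(d{+}1)\times(d{+}1)$-matrices.
  For $d=3$, for instance, the generic polytrope is a hexagon.
\end{remark}

\section{Concluding remarks}
\noindent
We close with a by-product of the proof and with two questions which it does not settle.

\begin{itemize}
\item Suppose that only the first two equations in \eqref{eq:peak} hold, for all $i\neq j$.
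  Up to shifting the columns, this says that $A$ is a Kleene star.
  The last paragraph of the proof of Theorem~\ref{thm:iso} then shows that $\sigma$ loses at least $\tdist(a_{\cdot i},a_{\cdot\sigma(i)})$ against the identity.
  Together with \eqref{eq:chain} this gives $\tvol A=\min_{i\neq j}\tdist(a_{\cdot i},a_{\cdot j})$.
  So the volume of a Kleene star is its shortest edge length, and the isodiametric ones are the equilateral ones, as for Euclidean triangles.
\item An extension of $\tvol$ to rectangular matrices is asked for in \cite{DGJ}.
  One may look for a definition which retains an estimate like \eqref{eq:chain}.
\item It is also asked there whether the generic isodiametric polytropes have a unique combinatorial type for $d\geq 5$.
  The matrices in the proof of Theorem~\ref{thm:generic} provide explicit test cases.
\end{itemize}

\end{document}
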